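\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,enumerate,amsthm}

\newcommand{\UP}{\blacktriangle}
\newcommand{\DOWN}{\blacktriangledown}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Rough Set Representation of Nelson Algebras]{A Direct Proof of the
Rough Set Representation of Nelson Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of J\"arvinen and
Radeleczki that every Nelson algebra defined on an algebraic lattice is
isomorphic to the rough set algebra of a quasiorder. The isomorphism sends an
element to the rough set of the completely join-prime elements below it, and
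its inverse is given by a single join. The proof uses only the axioms and
Zorn's lemma. In particular, it needs no structure theory of rough set lattices.
\end{abstract}

\maketitle

\section{Introduction} \label{Sec:Intro}

Nelson algebras are to constructive logic with strong negation what Boolean
algebras are to classical logic (see \cite{Rasiowa74}). The Boolean algebras
whose lattices are algebraic are, up to isomorphism, the powerset algebras.
For Nelson algebras, the place of subsets is taken by the rough sets of
Z.~Pawlak \cite{Pawl82}, provided that quasiorders (reflexive and transitive
relations) are allowed in place of his equivalences.

Let $R$ be a quasiorder on a set $U$, and write
$R(x) = \{y \in U \mid x \, R \, y\}$. A subset $X \subseteq U$ has the
\emph{lower} and \emph{upper approximations}
\[
X^\DOWN = \{x \in U \mid R(x) \subseteq X\}
\quad \text{and} \quad
X^\UP = \{x \in U \mid R(x) \cap X \neq \emptyset\},
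\]
which together form its \emph{rough set} $\mathcal{A}(X) = (X^\DOWN,X^\UP)$.
The algebra $\mathbb{RS}$ is the set
$RS = \{\mathcal{A}(X) \mid X \subseteq U\}$ with coordinatewise union and
intersection, the bounds $(\emptyset,\emptyset)$ and $(U,U)$, and the negation
$c(Y,Z) = (U \setminus Z, U \setminus Y)$.

For equivalences, P.~Pagliani \cite{Pagliani96} studied $\mathbb{RS}$ as a
semisimple Nelson algebra. For quasiorders, J.~J\"arvinen, S.~Radeleczki, and
L.~Veres \cite{JRV09} showed that $RS$ is a complete sublattice of
$\wp(U) \times \wp(U)$ and found its completely join-irreducible elements.
J\"arvinen and Radeleczki \cite{JR11} then proved that $\mathbb{RS}$ is always
a Nelson algebra, and their main result is the following representation theorem.

\begin{theorem} \label{Thm:MAIN}
Every Nelson algebra $\mathbb{A}$ whose underlying lattice is algebraic is
isomorphic to the algebra $\mathbb{RS}$ of some quasiorder $R$ on some set $U$.
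\end{theorem}

The proof in \cite{JR11} analyses the two algebras separately and then matches
them. It starts from the results of \cite{JRV09} and from R.~Cignoli's
characterisation of Nelson algebras by prime filters \cite{Cign86}. The
completely join-irreducible elements of each algebra are divided into three
kinds. A map between them is shown, case by case, to be an order-isomorphism
commuting with an involution, and it is finally extended by a theorem of
Birkhoff. The theorem is used or surveyed in \cite{JPR13,JR14,JRR24}, but we
know of no other published proof.

The purpose of this paper is to prove Theorem~\ref{Thm:MAIN} without these
steps. We keep the quasiorder of \cite{JR11}, and we observe that each of its
neighbourhoods $R(x)$ is an \emph{interval} in the ordered set of completely
join-prime elements of $\mathbb{A}$. A down-set includes an interval when it
contains its top, and meets the interval when it contains its bottom. The
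approximations of a down-set can therefore be read off at once, and this gives
an embedding of $\mathbb{A}$ by one formula. Four one-line implications show
that it is onto. No property of $RS$ has to be known in advance, not even that
it is a lattice.

Several ingredients are borrowed. The involution of Lemma~\ref{Lem:Star} goes
back to A.~Bia{\l}ynicki-Birula and H.~Rasiowa (see \cite{Rasiowa74}).
Lemma~\ref{Lem:Intervals}(b) is the interpolation condition of A.~Monteiro
\cite{Mont63}; see also \cite{Vaka77}. As in \cite[Proposition~3.5]{JR11}, we
reach it through an inequality of Cignoli \cite[Lemma~2.2]{Cign86}, which we
derive directly from the axioms. Representing an element by the approximations
of its set of prime filters is an idea used by L.~Iturrioz \cite{Iturrioz99} to
embed three-valued {\L}ukasiewicz algebras. Lastly, the join \eqref{Eq:Inverse}
below is a counterpart in $\mathbb{A}$ of a join formed in $RS$ in
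\cite[Proposition~4.2]{JPR13}. There it serves, together with \cite{JRV09}, to
relate $\mathbb{RS}$ to the construction of A.~Sendlewski \cite{Send90}.
None of the cited results is assumed in our proof.

The paper has three further sections. Section~\ref{Sec:Preliminaries} gives
the definitions and one standard lemma on algebraic lattices. In
Section~\ref{Sec:Quasiorder}, we construct the quasiorder.
Section~\ref{Sec:Representation} proves Theorem~\ref{Thm:MAIN}, and closes
with an example and the semisimple case.

\section{Preliminaries} \label{Sec:Preliminaries}

A \emph{Kleene algebra} $\mathbb{A} = (A,\vee,\wedge,c,0,1)$ is a bounded
distributive lattice with an order-reversing involution $c$ such that
\begin{equation} \label{Eq:Kleene} \tag{K}
a \wedge c(a) \leq b \vee c(b)
\end{equation}
for all $a,b \in A$. It is a \emph{Nelson algebra} if it admits a binary
operation $\to$ such that for all $a,b,d \in A$,
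\begin{gather}
d \leq a \to b \iff a \wedge d \leq c(a) \vee b, \label{Eq:Weak} \tag{W} \\
(a \wedge b) \to d = a \to (b \to d). \label{Eq:Nelson} \tag{N}
\end{gather}
By \eqref{Eq:Weak}, the lattice and $c$ determine $\to$. So a Kleene algebra
isomorphic to a Nelson algebra is itself a Nelson algebra, and the isomorphism
preserves $\to$.

An element $k$ of a complete lattice is \emph{compact} if $k \leq \bigvee S$
always implies $k \leq \bigvee F$ for some finite $F \subseteq S$. The lattice
is \emph{algebraic} if each of its elements is a join of compact ones.
An element $j$ is \emph{completely join-irreducible} if $j = \bigvee S$ implies
$j \in S$, and \emph{completely join-prime} if $j \leq \bigvee S$ implies
$j \leq s$ for some $s \in S$. Taking $S = \emptyset$ shows that such a $j$ is
not $0$.

For the rest of the paper, $\mathbb{A}$ is a Nelson algebra defined on an
algebraic lattice, $\mathcal{J}$ is the set of its completely join-prime
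elements, and
\[ J(a) = \{j \in \mathcal{J} \mid j \leq a\} \]
for $a \in A$. The next fact is standard (cf.\ \cite{DaPr02}).

\begin{lemma} \label{Lem:Separation}
If $a \nleq b$, then some $j \in \mathcal{J}$ satisfies $j \leq a$ and
$j \nleq b$.
\end{lemma}

\begin{proof}
As $c(b) \nleq c(a)$, there is a compact $k \leq c(b)$ with $k \nleq c(a)$.
By compactness and Zorn's lemma, the set $\{d \geq c(a) \mid k \nleq d\}$ has a
maximal element $m$. Put $j = c(m)$. Then $j \leq a$ and $j \nleq c(k)$. Since
$b \leq c(k)$, also $j \nleq b$.

By the maximality of $m$, every element strictly below $j$ is below $c(k)$.
Hence $j$ is completely join-irreducible. Being a join of compact elements,
$j$ is therefore compact. If $j \leq \bigvee S$, distributivity now gives
$j = \bigvee_{s \in F} (j \wedge s)$ for a finite $F \subseteq S$, so
$j = j \wedge s$ for some $s \in S$. Thus, $j \in \mathcal{J}$.
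\end{proof}

The end of this proof also shows that $\mathcal{J}$ is the set of completely
join-irreducible elements, so our notation agrees with that of \cite{JR11}.

\section{The Quasiorder Determined by a Nelson Algebra} \label{Sec:Quasiorder}

We begin by transferring the negation to $\mathcal{J}$.

\begin{lemma} \label{Lem:Star}
There is an order-reversing involution $j \mapsto j^*$ of $\mathcal{J}$ such
that for all $j \in \mathcal{J}$ and $a \in A$,
\begin{equation} \label{Eq:Star}
j^* \leq a \iff j \nleq c(a).
\end{equation}
Moreover, $j$ and $j^*$ are always comparable.
\end{lemma}

\begin{proof}
Let $m = \bigvee \{b \in A \mid j \nleq b\}$. Because $j \in \mathcal{J}$, we
have $b \leq m$ if and only if $j \nleq b$. Hence $j^* = c(m)$ satisfies
\eqref{Eq:Star}. In particular, $j \nleq c(j^*)$.

If $j^* \leq \bigvee S$, then $j \nleq \bigwedge_{s \in S} c(s)$, so for some
$s \in S$ we have $j \nleq c(s)$, that is, $j^* \leq s$. Thus,
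$j^* \in \mathcal{J}$. Two applications of \eqref{Eq:Star} show that
$j^{**} \leq a$ is equivalent to $j \leq a$, whence $j^{**} = j$. If
$j \leq k$ in $\mathcal{J}$, then $k \nleq c(j^*)$, that is, $k^* \leq j^*$.

Finally, if $j$ and $j^*$ were incomparable, \eqref{Eq:Star} would give
$j \leq c(j)$ and $j^* \leq c(j^*)$. Then \eqref{Eq:Kleene} would yield
$j = j \wedge c(j) \leq j^* \vee c(j^*) = c(j^*)$, which is false.
\end{proof}

For $x \in \mathcal{J}$, let $x^-$ be the smaller and $x^+$ the larger of $x$
and $x^*$. We put $U = \mathcal{J}$ and define $R$ by
\[
R(x) = \{ y \in \mathcal{J} \mid x^- \leq y \leq x^+ \}.
\]
The involution reverses the order and interchanges $x^-$ and $x^+$. Therefore
$y \in R(x)$ implies $y^* \in R(x)$, and the inequalities $x^- \leq y^-$ and
$y^+ \leq x^+$ are equivalent to each other. It follows that
\begin{equation} \label{Eq:R}
y \in R(x) \iff x^- \leq y^- \iff y^+ \leq x^+.
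\end{equation}
So $R$ is a quasiorder; the middle condition is its definition in \cite{JR11}.
The other two ways of comparing endpoints are covered by our next lemma.

\begin{lemma} \label{Lem:Intervals}
Let $x,y \in \mathcal{J}$.
\begin{enumerate}[\rm (a)]
\item If $x^+ \leq y^-$, then $R(x) = \{y\}$.
\item If $x^- \leq y^+$, then $R(x) \cap R(y) \neq \emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Applying the involution gives $y^+ \leq x^-$. Hence $x^+ \leq y \leq x^-$,
and so $x^- = y = x^+$.

(b) Put $p = x^+$, $q = y^+$, and $d = p \wedge q$. We have $q^* \leq q$ and
$p^* = x^- \leq d$. By \eqref{Eq:Star}, this means
\[ q \nleq c(q) \quad \text{and} \quad p \nleq c(d). \]
Suppose that $d \leq c(d)$. Then $q \to (p \to 0) = d \to 0 = 1$ by
\eqref{Eq:Nelson} and \eqref{Eq:Weak}, so $q \leq c(q) \vee (p \to 0)$ by
\eqref{Eq:Weak}. As $q$ is join-prime and $q \nleq c(q)$, we get
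$q \leq p \to 0$. By \eqref{Eq:Weak} again, $d \leq c(p)$, that is,
$p \leq c(d)$, a contradiction.

Thus $d \nleq c(d)$, and Lemma~\ref{Lem:Separation} gives $z \in \mathcal{J}$
with $z \leq d$ and $z \nleq c(d)$. The latter says that $z^* \leq d$. Hence
$z^+ \leq d = x^+ \wedge y^+$, and $z \in R(x) \cap R(y)$ by \eqref{Eq:R}.
\end{proof}

\section{Proof of the Representation Theorem} \label{Sec:Representation}

\begin{proof}[Proof of Theorem~\ref{Thm:MAIN}]
With $U$ and $R$ as in Section~\ref{Sec:Quasiorder}, define
\[ \Phi \colon A \to RS, \qquad \Phi(a) = \mathcal{A}(J(a)). \]
Since $R(x)$ has the greatest element $x^+$ and the least element $x^-$,
\begin{equation} \label{Eq:Phi}
\Phi(a) = \big( \{x \in U \mid x^+ \leq a\},\ \{x \in U \mid x^- \leq a\} \big).
\end{equation}

\smallskip\noindent
\emph{$\Phi$ is an embedding.}
Because $x^+$ and $x^-$ are completely join-prime, \eqref{Eq:Phi} shows that
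$\Phi$ takes joins and meets to coordinatewise unions and intersections, and
that it preserves the bounds. By \eqref{Eq:Star},
\[
x^+ \leq c(a) \iff x^- \nleq a
\qquad \text{and} \qquad
x^- \leq c(a) \iff x^+ \nleq a,
\]
so $\Phi(c(a)) = c(\Phi(a))$. Each $x \in \mathcal{J}$ equals $x^+$ or $x^-$.
Hence $\Phi(a)$ determines $J(a)$, which determines $a$ by
Lemma~\ref{Lem:Separation}.

\smallskip\noindent
\emph{$\Phi$ is onto.}
Given $X \subseteq U$, we claim that $\Phi(a_X) = \mathcal{A}(X)$ for
\begin{equation} \label{Eq:Inverse}
a_X = \bigvee \big( \{y^- \mid y \in X\} \cup \{y^+ \mid y \in X^\DOWN\} \big).
\end{equation}
By \eqref{Eq:Phi}, we must show that for every $x \in U$,
\[
x \in X^\DOWN \iff x^+ \leq a_X
\qquad \text{and} \qquad
x \in X^\UP \iff x^- \leq a_X.
\]
If $x \in X^\DOWN$, then $x^+ \leq a_X$ by definition. If $x \in X^\UP$, take
$y \in R(x) \cap X$; then $x^- \leq y^- \leq a_X$ by \eqref{Eq:R}.

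Conversely, if $x^+$ or $x^-$ is below $a_X$, then it is below one of the terms
of the join \eqref{Eq:Inverse}. By \eqref{Eq:R} and Lemma~\ref{Lem:Intervals}:
\begin{enumerate}[\rm (i)]
\item if $x^+ \leq y^-$ and $y \in X$, then $R(x) = \{y\} \subseteq X$;
\item if $x^+ \leq y^+$ and $y \in X^\DOWN$, then
      $R(x) \subseteq R(y) \subseteq X$;
\item if $x^- \leq y^-$ and $y \in X$, then $y \in R(x) \cap X$;
\item if $x^- \leq y^+$ and $y \in X^\DOWN$, then
      $\emptyset \neq R(x) \cap R(y) \subseteq R(x) \cap X$.
\end{enumerate}
So $x \in X^\DOWN$ in (i) and (ii), and $x \in X^\UP$ in (iii) and (iv). This
proves the claim.

Thus $RS$, being the image of $\Phi$, is closed under the operations, and
$\Phi$ is an isomorphism of Kleene algebras from $\mathbb{A}$ onto
$\mathbb{RS}$. As noted in Section~\ref{Sec:Preliminaries}, it is then an
isomorphism of Nelson algebras.
\end{proof}

\begin{example} \label{Exa:Construction}
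Take the eight-element Nelson algebra of \cite[Example~5.1]{JR11}, in which
\[ 0 < a,b < a \vee b < d < e,f < 1, \]
$d = e \wedge f$, $c(a) = f$, $c(b) = e$, and $c(d) = a \vee b$. Here
$U = \{a,b,d,e,f\}$, $a^* = e$, $b^* = f$, and $d^* = d$. The neighbourhoods are
\[
R(a) = R(e) = \{a,d,e\}, \quad R(b) = R(f) = \{b,d,f\}, \quad R(d) = \{d\}.
\]
The set $X = \{a,d,e\}$ has the rough set $(X,U)$, and \eqref{Eq:Inverse} gives
$a_X = e$. The down-set $J(e) = X \cup \{b\}$ is larger than $X$. It still has
the same approximations, because $f \notin J(e)$ and $R(b)$ already meets $X$
in $d$. This is case (iv) of the proof.
\end{example}

A Nelson algebra is called \emph{semisimple} when it satisfies
$a \vee (a \to 0) = 1$ (see \cite{JR14}). The representation of these algebras
in \cite[Corollary~5.2]{JR11} can also be obtained directly.

\begin{corollary} \label{Cor:Semisimple}
Every semisimple Nelson algebra whose underlying lattice is algebraic is
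isomorphic to the algebra $\mathbb{RS}$ of an equivalence.
\end{corollary}

\begin{proof}
We check that $R$ is symmetric. Let $y \in R(x)$ and $p = y^+$, so that
$p \leq x^+$. If $x^+ \leq p \to 0$, then $p = p \wedge x^+ \leq c(p)$ by
\eqref{Eq:Weak}, which by \eqref{Eq:Star} contradicts $p^* \leq p$. Since
$x^+ \leq 1 = p \vee (p \to 0)$, we must have $x^+ \leq p$. Hence $x \in R(y)$
by \eqref{Eq:R}.
\end{proof}

\begin{remark}
The operation $\to$ enters the proof of Theorem~\ref{Thm:MAIN} only through
case~(iv). Hence $\Phi$ is an embedding of Kleene algebras for every Kleene
algebra defined on an algebraic lattice, and the role of \eqref{Eq:Nelson} is
to make it onto. This can fail without \eqref{Eq:Nelson}. Identifying
$a \vee b$ with $d$ in Example~\ref{Exa:Construction} gives a seven-element
Kleene algebra. Its relation $R$ is the equivalence with the classes $\{a,e\}$
and $\{b,f\}$, which has nine rough sets.
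\end{remark}

\end{document}
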